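\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newcommand{\BC}{\mathbb C}\newcommand{\BZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}\newcommand{\ep}{\epsilon}
\newcommand{\CA}{\mathcal A}\newcommand{\CO}{\mathcal O}
\newcommand{\CF}{\mathcal F}\newcommand{\CR}{\mathcal R}
\newcommand{\sU}{\mathsf U}\newcommand{\sH}{\mathsf H}
\newcommand{\sE}{\mathsf E}\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}\newcommand{\sg}{\mathsf g}
\newcommand{\End}{\operatorname{End}}\newcommand{\wt}{\mathrm{wt}}
\newcommand{\id}{\mathrm{id}}\newcommand{\rtt}{\mathrm{rtt}}

\begin{document}
\title[Lax matrices in all types]{RTT realizations and coproducts of shifted Yangians and quantum affine algebras: all types}
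\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be any complex simple Lie algebra, and let $V$ be any nontrivial finite-dimensional irreducible module over its Yangian or quantum loop algebra. We prove that the antidominantly shifted (extended) Yangians and quantum affine algebras of $\fg$ are presented by the RTT relation on $V$ together with a prescribed Gauss decomposition. For all other shifts the RTT algebra is zero. This extends the type $A$ theorem of Frassek, Pestun and Tsymbaliuk to all types, for every $q$ that is not a root of unity. The resulting Lax matrices are polynomial whenever their corner entry is. As an application, we construct coproduct homomorphisms for shifted quantum affine algebras with arbitrary shifts, which were conjectural outside type $A$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Summary}
Let $\fg$ be a complex simple Lie algebra. A coweight of $\fg$ determines a shifted Yangian \cite{bk2,kwwy,bfn}, and a pair of coweights determines a shifted quantum affine algebra \cite{ft}. These algebras are defined by Drinfeld currents and map to quantized Coulomb branches. Frassek, Pestun and Tsymbaliuk \cite{fpt} found a second description for $\mathfrak{gl}_n$ and antidominant shifts. The generators form a Lax matrix $T(z)=F(z)G(z)E(z)$ subject to
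\[
R(z,w)T_1(z)T_2(w)=T_2(w)T_1(z)R(z,w),
\]
and the shift is recorded by the leading powers of $z$ in the diagonal factor $G(z)$. They proved this for Yangians, and conditionally for quantum affine algebras.

In this paper we prove it for every $\fg$ and every nontrivial finite-dimensional irreducible auxiliary module $V$, in both the rational and the trigonometric case (Theorem~\ref{main}). We also show that the antidominant range cannot be enlarged. There are two applications. The first extends the regularity theorems of \cite{fpt} to all types (Theorem~\ref{regular}). The second is a coproduct
\[
U_{\mu_1+\mu_2}\longrightarrow U_{\mu_1}\otimes U_{\mu_2}
\]
for shifted quantum affine algebras of any $\fg$ and any shifts, with values in the ordinary tensor product (Theorem~\ref{coproduct}).

Let us recall the earlier results. Without shifts, the Drinfeld and RTT realizations were identified in type $A$ in \cite{df,bk1} and in types $BCD$ in \cite{jlm1,jlm2}. Wendlandt \cite{w}, completing a statement of Drinfeld \cite{d}, treated the unshifted Yangian for all $\fg$ and $V$. With shifts, Frassek and Tsymbaliuk \cite{frt} handled Yangians of types $BCD$ in the vector representation. The conditional trigonometric theorem of \cite{fpt} was recently proved, and extended to super type $A$, by Leung and Tsymbaliuk \cite{lt}; see also Hu, Li and Luo \cite{hll}. For general $\fg$, Hernandez and Zhang \cite{hz1} obtained solutions of the RTT relation on certain modules over shifted Yangians. To our knowledge, Theorem~\ref{main} is new for shifted Yangians of exceptional type and for shifted quantum affine algebras of every type other than $A$. For exceptional quantum loop algebras we know no earlier proof even without a shift. Coproducts were constructed for all shifted Yangians in \cite{fkp}, but for shifted quantum affine algebras only in (super) type $A$ \cite{ft,hll,lt}. The general case is recorded as conjectural in \cite{hz2}.

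Several ingredients come from these works. As in \cite{jlm2}, we start from the Gauss decomposition of the universal $R$-matrix. We pass to shifted algebras by a universal form of the normalized limit of \cite{fpt}, using a version of the Baxter polynomiality of \cite{fh}. The passage from an RTT realization to an antidominant coproduct follows \cite{fpt}, and the passage to arbitrary shifts follows \cite{fkp,ft}. Our formula for the coproduct of a Cartan current has the shape of Zhang's factorization through Theta series \cite{z1}.

The main new step is the proof of injectivity. It uses neither faithfulness of GKLO-type homomorphisms, as \cite{fpt,frt} do, nor specialization to $q=1$, as \cite{lt} does. We apply uniqueness of the Gauss decomposition to the RTT relation itself. It turns out that a missing relation of least degree among the entries of $E(z)$ would have to commute with $G(w)$ in two incompatible ways. Thus no Serre relation has to be checked, and no case distinction by type is needed.

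\subsection{Outline of the paper}
\

$\bullet$ In Sections~\ref{s-dr} and~\ref{s-L}, we define the Drinfeld-type algebras and state the facts about universal $R$-matrices that we use.

$\bullet$ In Section~\ref{s-rtt}, we define the RTT algebras and state Theorem~\ref{main}. The Lax matrices are constructed in Section~\ref{s-lax}, and the theorem is proved in Section~\ref{s-proof}. Section~\ref{s-reg} treats regularity.

$\bullet$ In Section~\ref{s-cop}, we construct the coproduct homomorphisms.

\section{Rational and trigonometric Lax matrices}

\subsection{Shifted Drinfeld algebras}\label{s-dr}
Let $\{\alpha_i\}_{i\in I}$ be the simple roots of $\fg$ and $Q_+$ the monoid they generate. Normalize the invariant form so that short roots have square length $2$, and set $b_{ij}=(\alpha_i,\alpha_j)$. Fix $q\in\BC^\times$, not a root of unity, and a logarithm of $q$. We treat the two cases together, using the following notation:
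\[
\begin{array}{l|ccccc}
&\text{signs }\ep&\CO&z*t&\kappa&\zeta_{ij}(z,t)\\ \hline
\text{rational}&+&\BC[t]&z+t&1&(z-t+b_{ij}/2)/(z-t-b_{ij}/2)\\
\text{trigonometric}&+,-&\BC[t^{\pm1}]&zt&0&(q^{b_{ij}}z-t)/(z-q^{b_{ij}}t)
\end{array}
\]
A series with superscript $\ep$ is a Laurent series in $z^{-\ep}$, and rational functions accompanying it are expanded accordingly. We write $\langle f\rangle$ for the coefficient of $t^{-\kappa}$ in $f(t)$.

A \emph{shift} $\mu=(\mu^\ep)$ consists of one coweight for each sign. It is \emph{dominant} if each $\mu^\ep$ is. Let $U_\mu$ be the shifted Yangian of \cite{bfn}, respectively the simply-connected shifted quantum affine algebra of \cite{ft}. It is generated by elements $x_i^\pm[\eta]$, linear in $\eta\in\CO$, and by the coefficients of commuting series
\[
\psi_i^\ep(z)=z^{\ep\alpha_i(\mu^\ep)}\bigl(k_i^\ep+O(z^{-\ep})\bigr).
\]
Here $k_i^+=1$ in the rational case, while $(k_i^\ep)^{-1}$ is adjoined in the trigonometric case. We put $x^\pm_{i,r}=x_i^\pm[t^r]$. The relations are
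\begin{align}
\psi_i^\ep(z)\,x_j^\pm[\eta]\,\psi_i^\ep(z)^{-1}&=x_j^\pm[\eta\,\zeta_{ij}(z,t)^{\pm1}],\label{psix}\\
[x_i^+[\eta],x_j^-[\eta']]&=\delta_{ij}\,\sigma_i\sum_\ep\ep\,\langle\eta\eta'\psi_i^\ep\rangle,
\end{align}
where $\sigma_i=1$, respectively $\sigma_i=(q^{b_{ii}/2}-q^{-b_{ii}/2})^{-1}$, together with the usual quadratic and Serre relations among the $x^+$ and among the $x^-$.

We use the triangular decomposition (\cite[\S3]{fkp}, \cite[\S5]{ft}; see also \cite{h}): multiplication is a bijection
\begin{equation}\label{tri}
U^>\otimes U_\mu^0\otimes U^<\longrightarrow U_\mu .
\end{equation}
The subalgebras $U^>$ and $U^<$, generated by the $x^+$ and by the $x^-$, do not depend on $\mu$. The commutative algebra $U^0_\mu$ is freely generated by the coefficients of the $\psi_i^\ep$, with the above convention on $k_i^\ep$.

For $p=(p_i)\in\CO^I$, the substitution $x_i^\pm[\eta]\mapsto x_i^\pm[p_i\eta]$ defines an endomorphism $\iota_p^+$ of $U^>$, respectively $\iota_p^-$ of $U^<$. It depends polynomially on $p$. Suppose that $p_i$ has highest degree $\alpha_i(m^+)$, and is monic (rational case) or has lowest degree $-\alpha_i(m^-)$ (trigonometric case). Then $\iota^\pm_p$ extends to the \emph{shift homomorphism}
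\begin{equation}\label{shift}
\iota_p^\pm\colon U_\mu\to U_{\mu-m},\qquad \psi_i^\ep(z)\mapsto p_i(z)\psi_i^\ep(z),\qquad x_i^\mp[\eta]\mapsto x_i^\mp[\eta].
\end{equation}

Let $\sU$ be the Hopf algebra $Y(\fg)$, respectively $U_q(L\fg)$. In the latter $k_i^\pm=k_{\pm\alpha_i}$, and we adjoin $k_\nu$ for all weights $\nu$. Fix a nontrivial finite-dimensional irreducible $\sU$-module $(V,\pi)$, of type $1$ in the trigonometric case. Let $v_+$ be a highest weight vector and $\lambda$ its weight. The eigenvalue of $\psi_i^\ep(u)$ on $v_+$ is the expansion of a rational function $\ell_i(u)$.

Define $U_\mu(V)$ by adjoining to $U_\mu$ the coefficients of series $g^\ep(z)=g_0^\ep+O(z^{-\ep})$, with the same convention on $g_0^\ep$ as on $k_i^\ep$. They commute with each other and with $U_\mu^0$, and satisfy
\begin{equation}\label{gx}
g^\ep(z)\,x_j^\pm[\eta]\,g^\ep(z)^{-1}=x_j^\pm[\eta\,\ell_j(t-z)^{\pm1}],\quad\text{respectively}\quad x_j^\pm[\eta\,\ell_j(t/z)^{\pm1}].
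\end{equation}
The right-hand sides define commuting formal automorphisms of $U_\mu$. Hence \eqref{tri} holds for $U_\mu(V)$, with middle factor $U^0_\mu(V)$ obtained by freely adjoining the new generators. The maps \eqref{shift} extend by $g^\ep\mapsto g^\ep$. For $\fg=\mathfrak{sl}_n$ and $V=\BC^n$, this is the passage from $\mathfrak{sl}_n$ to $\mathfrak{gl}_n$.

Let $\sH\subset\End V$ be the image of the Drinfeld--Cartan subalgebra $\sU^0$. It contains the projections onto the weight spaces. For $\beta=\sum\beta_i\alpha_i\in Q_+$, let $S_\beta$ be the ring of polynomials (Laurent polynomials in the trigonometric case) in $\beta_i$ variables of each color $i$, symmetric in each color. It acts by multiplication on the source of the surjection
\begin{equation}\label{words}
\bigoplus_{\alpha_{i_1}+\dots+\alpha_{i_n}=\beta}\CO^{\otimes n}\longrightarrow V_{\lambda-\beta},\qquad
\eta_1\otimes\dots\otimes\eta_n\mapsto\pi\bigl(x^-_{i_1}[\eta_1]\cdots x^-_{i_n}[\eta_n]\bigr)v_+,
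\end{equation}
where the variable $t_a$ has color $i_a$. By \eqref{psix}, the action of $\psi_j^\ep(u)$ lifts to multiplication by $\ell_j(u)\prod_a\zeta_{j,i_a}(u,t_a)^{-1}$. The matrices $(b_{ij})$ and $(q^{mb_{ij}}-q^{-mb_{ij}})$, $m\ne0$, are invertible. Taking logarithms, we therefore obtain all power sums of each color, and these generate $S_\beta$. So \emph{the action of $S_\beta$ descends to $V_{\lambda-\beta}$, where its image is that of $\sH$.}

\begin{Lem}\label{Phi}
Let $B$ be an algebra and $\varphi_i(z)\in B((z^{-\ep}))$. Consider the equations
\begin{equation}\label{Phi-eq}
X(z)\,\pi(x_i^-[\eta])=\pi\bigl(x_i^-[\eta\,\varphi_i(z*t)]\bigr)\,X(z)\qquad(i\in I,\ \eta\in\CO)
\end{equation}
for a weight-preserving $X(z)\in\End V\otimes B((z^{-\ep}))$.

(a) Every solution commutes with $\sH$ and is determined by its entry on $v_+$.

(b) If $B$ is commutative, the solution $\Phi_\varphi(z)$ with entry $1$ on $v_+$ exists. It lies in $\sH\otimes B((z^{-\ep}))$ and acts on $V_{\lambda-\beta}$ as $\prod_a\varphi_{i_a}(z*t_a)$.
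\end{Lem}

\begin{proof}
A solution with entry $g(z)$ lifts along \eqref{words} to multiplication by the ordered product $\varphi_{i_1}(z*t_1)\cdots\varphi_{i_n}(z*t_n)g(z)$, which commutes with $S_\beta$. If $B$ is commutative, this product has coefficients in $S_\beta\otimes B$, so it descends to $V_{\lambda-\beta}$.
\end{proof}

\subsection{The unshifted $L$-operators}\label{s-L}
Write $X_\beta$ for the component of an operator $X$ on $V$ that adds $\beta$ to weights. Put $N_F^+=N_E^+=\BZ_{\ge0}$ in the rational case, and
\[
N_F^+=\BZ_{\geq0},\qquad N_F^-=\BZ_{<0},\qquad N_E^+=\BZ_{>0},\qquad N_E^-=\BZ_{\leq0}
\]
in the trigonometric case. We shall consider matrices of the form
\begin{equation}\label{FE}
F^\ep(z)=1+\sum_{r\in N_F^\ep}\ \sum_{\beta\in Q_+\setminus0}F^{(r)}_{-\beta}z^{-r-\kappa},\qquad
E^\ep(z)=1+\sum_{r\in N_E^\ep}\ \sum_{\beta\in Q_+\setminus0}E^{(r)}_{\beta}z^{-r-\kappa}.
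\end{equation}
Let $\pi_z$ be the twist of $\pi$ by the spectral automorphism $t\mapsto z*t$. For $m\in\BZ$ set
\[
a^\pm_{i,m}(z)=\pi\bigl(x_i^\pm[(z*t)^m]\bigr),
\]
expanded in $z^{-1}$ in the rational case. Since $V$ is nontrivial and $\fg$ is simple, this series starts with $z^m$ times a nonzero operator. Consequently, from a series $\sum_m a^\pm_{i,m}(z)\otimes y_m$ we can \emph{extract} any $y_m$ by a linear functional involving finitely many coefficients.

Let $\CR$ be the universal $R$-matrix of $\sU$. In the rational case put $L^+(z)=(\pi\otimes\id)\CR(z)^{-1}$, in the conventions of \cite{gtlw} with $\hbar=1$. In the trigonometric case put $L^+(z)=(\pi_z\otimes\id)\CR_{21}$ and $L^-(z)=(\pi_z\otimes\id)\CR^{-1}$, in the conventions of \cite[\S2]{z2}.

The next theorem collects known facts. For Yangians they are due to \cite{d,gtlw}. For quantum loop algebras they follow from \cite[Theorem 2]{da1} and \cite[Proposition 9.3]{da2}, as recalled in \cite[\S2.2]{z2}, and from the rationality of the normalized $R$-matrix \cite{fr}. The commutation rules in (b) say that the abelian factor of $\CR$ intertwines the Drinfeld coproduct with its opposite.

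\begin{Thm}\label{known}
There is a factorization $L^\ep=\sF^\ep\sG^\ep\sE^\ep$ into series of total weight zero, with the following properties.

(a) $\sF^\ep$ and $\sE^\ep$ have the form \eqref{FE}, with entries in $U^>$ and $U^<$ respectively. Up to nonzero constant factors,
\begin{equation}\label{simple}
\sF^\ep_{-\alpha_i}(z)=\sum_{r\in N_F^\ep}a^-_{i,-r-\kappa}(z)\otimes x^+_{i,r},\qquad
\sE^\ep_{\alpha_i}(z)=\sum_{r\in N_E^\ep}a^+_{i,-r-\kappa}(z)\otimes x^-_{i,r}.
\end{equation}

(b) $\sG^\ep(z)\in\sH\otimes\sU^0[[z^{-\ep}]]$ satisfies \eqref{Phi-eq} with $\varphi=\psi^\ep$, and its entry $\sg^\ep(z)$ on $v_+$ satisfies \eqref{gx}. On $V_\nu$ it equals $1-h_\nu z^{-1}+O(z^{-2})$, where $h_\nu$ is the Cartan element dual to $\nu$, respectively $k_{-\ep\nu}+O(z^{-\ep})$.

(c) $\Delta(L^\ep(z))=L^\ep(z)\otimes L^\ep(z)$. The series $R^\ep(z,w)=(\id\otimes\pi_w)L^\ep(z)$ are multiples, by invertible scalar series, of one polynomial $R(z,w)\in\End(V\otimes V)[z,w]$. The matrices $T^\ep=L^\ep$ satisfy
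\begin{equation}\label{RTT}
R(z,w)\,T_1^\ep(z)\,T_2^{\ep'}(w)=T_2^{\ep'}(w)\,T_1^\ep(z)\,R(z,w)\qquad\text{for all }\ep,\ep'.
\end{equation}
\end{Thm}

By Lemma~\ref{Phi}, we have $\sG^\ep=\sg^\ep\Phi_{\psi^\ep}$.

\subsection{Antidominantly shifted RTT algebras}\label{s-rtt}
Let $\mu$ be any shift. Define $U^\rtt_{-\mu}(V)$ as the algebra generated by the coefficients of the entries of matrices $F^\ep(z),E^\ep(z)$ of the form \eqref{FE}, and of weight-preserving matrices $G^\ep(z)$ of the form
\begin{equation}\label{G}
G^\ep(z)\big|_{V_{\lambda-\beta}}=z^{-\ep\beta(\mu^\ep)}\bigl(K^\ep+O(z^{-\ep})\bigr).
\end{equation}
In the rational case $K^+=1$. In the trigonometric case we adjoin the entries of $(K^\ep)^{-1}$ and require $K^\ep$ to commute with $\sH$. The only other relation is \eqref{RTT} for
\[
T^\ep(z)=F^\ep(z)\,G^\ep(z)\,E^\ep(z).
\]

Here is our main result. Its proof occupies Sections~\ref{s-lax} and~\ref{s-proof}.

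\begin{Thm}\label{main}
Let $\fg$ be any simple Lie algebra and $V$ any nontrivial finite-dimensional irreducible $\sU$-module as above, in either the rational or the trigonometric case.

(a) If $\mu$ is dominant, there is an algebra isomorphism
\[
\Theta\colon U^\rtt_{-\mu}(V)\xrightarrow{\ \sim\ }U_{-\mu}(V),\qquad
F^\ep\mapsto\sF^\ep,\quad G^\ep\mapsto g^\ep\Phi_{\psi^\ep},\quad E^\ep\mapsto\sE^\ep .
\]

(b) If $\mu$ is not dominant, then $U^\rtt_{-\mu}(V)=0$.
\end{Thm}

The formulas in (a) make sense because $U^>$ and $U^<$ do not depend on the shift.

\begin{Rem}
If the weight spaces of $V$ are one-dimensional, $K^\ep$ commutes with $\sH$ automatically. For $\fg=\mathfrak{sl}_n$ and $V=\BC^n$ we thus recover the algebras and theorems of \cite[\S\S2.3, 3.3]{fpt}, up to conventions: the form of $R$, an overall power of $z$, and which triangular factor of $T^\pm$ has a constant term.
\end{Rem}

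\subsection{Lax matrices via normalized limits}\label{s-lax}

\begin{Prop}\label{lax}
For dominant $\mu$, the matrices $T^\ep=\sF^\ep g^\ep\Phi_{\psi^\ep}\sE^\ep$ over $U_{-\mu}(V)$ satisfy \eqref{RTT}. The homomorphism $\Theta$ is well defined.
\end{Prop}

\begin{proof}
For invertible central elements $c=(c_i)$, let $\mathsf C$ act on $V_{\lambda-\beta}$ by $\prod c_i^{\beta_i}$. Then $\Phi_{c\varphi}=\Phi_\varphi\mathsf C$ and $\iota^-_c(\sE^\ep)=\mathsf C^{-1}\sE^\ep\mathsf C$. So rescaling $\psi_i^\ep$ and $x_i^-$ by $c_i$ replaces $T^\ep$ by $T^\ep\mathsf C$. This preserves \eqref{RTT}, because $\mathsf C\otimes\mathsf C$ commutes with $R$.

First let $\mu=0$. Adjoin to $\sU$ free central invertible elements $c_i$ and free central series $\gamma^\ep(z)$ with invertible constant terms. (In the rational case take $c_i=1$ and constant term $1$.) By \eqref{tri}, the assignment
\[
x_i^+\mapsto x_i^+,\qquad x_i^-\mapsto c_ix_i^-,\qquad\psi_i^\ep\mapsto c_i\psi_i^\ep,\qquad g^\ep\mapsto\gamma^\ep\sg^\ep
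\]
embeds $U_0(V)$ into the resulting algebra. It sends $T^\ep$ to $\gamma^\ep L^\ep\mathsf C$, which satisfies \eqref{RTT}.

Now let $\mu$ be dominant. Let $p_i$ range over the span of the $t^m$ with $-\alpha_i(\mu^-)\leq m\leq\alpha_i(\mu^+)$, where $\mu^-=0$ in the rational case. Consider the matrices
\[
T_p^\ep=\sF^\ep\,g^\ep\,\Phi_{p\psi^\ep}\,\iota_p^-(\sE^\ep)
\]
over $U_{-\mu}(V)$. Their coefficients are polynomial in $p$. If the extreme coefficients of all $p_i$ are nonzero, then $T_p^\ep$ is, up to a factor $\mathsf C$, the image of the matrix for $\mu=0$ under a shift homomorphism. So \eqref{RTT} holds for a Zariski dense set of $p$, and hence for all $p$. Since $\mu$ is dominant, we may take $p_i=1$.

Finally, $g^\ep\Phi_{\psi^\ep}$ has the form \eqref{G} by Lemma~\ref{Phi}(b).
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{s-proof}
Let $\mu$ be arbitrary and $\CA=U^\rtt_{-\mu}(V)$. Let $\CA^>,\CA^0,\CA^<$ be the subalgebras generated by the coefficients of the entries of the $F^\ep$, of the $G^\ep$ and $(K^\ep)^{-1}$, and of the $E^\ep$, respectively. We show that they are quotients of the three factors in \eqref{tri}, and that $\CA=\CA^>\CA^0\CA^<$.

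\subsubsection{Exchange relations}
Grade $V$ by the height of weights. The words \emph{lower}, \emph{upper} and \emph{diagonal} refer to this grading; for example, a lower operator does not increase height. We write $\wt$ for the weight operator, and $\CO_w$ for $\CO$ in the variable $w$.

Fix $\ep,\ep'$ and abbreviate $T_1=T_1^\ep(z)$ and $T_2=T_2^{\ep'}(w)$, and similarly for their factors. Write $R^\ep=R^FR^GR^E$ for the image of $\sF^\ep\sG^\ep\sE^\ep$ under $\pi_w$. Take Gauss decompositions (lower unipotent, diagonal, upper unipotent) with respect to the \emph{first} copy of $V$:
\[
R^\ep F_1=\bar F\,\bar G\,\bar E,\qquad E_1R^\ep=\tilde F\,\tilde G\,\tilde E .
\]
They exist over $(\End V\otimes\CA\otimes\CO_w)[[z^{-\ep}]]$. Indeed, both products have a triangular constant term with invertible diagonal part $D$, where $D=1$ in the rational case and $D=q^{-\ep(\wt_1,\wt_2)}$ in the trigonometric case.

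Relation \eqref{RTT} reads $T_2^{-1}(R^\ep T_1)T_2=T_1R^\ep$. Conjugation by $T_2$ is an automorphism of the ring $\End V\otimes\CA((w^{-\ep'}))$, so it respects Gauss decompositions in the first copy of $V$. Their uniqueness gives
\begin{align}
\bar F\cdot T_2&=T_2\cdot F_1G_1\tilde FG_1^{-1},\label{exF}\\
\bar GG_1\cdot T_2&=T_2\cdot G_1\tilde G,\label{exG}\\
G_1^{-1}\bar EG_1E_1\cdot T_2&=T_2\cdot\tilde E.\label{exE}
\end{align}

The matrix $R^\ep$ preserves total height on $V\otimes V$, while $F_1-1$ lowers it and $E_1-1$ raises it. On operators that do not raise (or do not lower) total height, taking the height-preserving part is a ring homomorphism. Therefore
\begin{equation}\label{height}
\begin{aligned}
(\bar F,\bar G,\bar E)&=(R^F,R^G,R^E)+\text{terms lowering total height},\\
(\tilde F,\tilde G,\tilde E)&=(R^F,R^G,R^E)+\text{terms raising total height}.
\end{aligned}
\end{equation}
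In particular, in the \emph{second} copy of $V$, the operators $\bar E-1$ and $\bar G-R^G$ are strictly lower, while $\tilde F-1$ and $\tilde G-R^G$ are strictly upper.

Each of \eqref{exF}--\eqref{exE} has the form $PT_2=T_2Q$, or equivalently
\begin{equation}\label{PQ}
(F_2^{-1}PF_2)\,G_2=G_2\,(E_2QE_2^{-1}).
\end{equation}
If $P$ is lower and $Q$ is upper in the second copy, their diagonal parts thus satisfy
\begin{equation}\label{diag}
P_0\,G_2=G_2\,Q_0 .
\end{equation}

\begin{Lem}
In $\CA$ we have
\begin{gather}
R^GG_1G_2=G_2G_1R^G,\label{GG}\\
\bigl[(E_{\alpha_i})_1,(F_{-\alpha_j})_2\bigr]=\delta_{ij}\bigl(G_2R^E_{\alpha_i}G_2^{-1}-G_1^{-1}R^E_{\alpha_i}G_1\bigr),\label{EF}
\end{gather}
where $R^E_{\alpha_i}$ is a nonzero constant times $\sum_{r\in N_E^\ep}a^+_{i,-r-\kappa}(z)\otimes a^-_{i,r}(w)$.
\end{Lem}

\begin{proof}
The first identity is \eqref{diag} applied to \eqref{exG}. For the second, take the $\alpha_i$-component of \eqref{exE} in the first copy. By \eqref{height}, with heights measured in the second copy,
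\[
P=(E_{\alpha_i})_1+G_1^{-1}R^E_{\alpha_i}G_1+(\text{height}\leq-2),\qquad Q=R^E_{\alpha_i}+(\text{height}\geq0).
\]
Now take the $(-\alpha_j)$-component of \eqref{PQ} in the second copy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Suppose $\alpha_i(\mu^\ep)<0$, and take $j=i$ in \eqref{EF}. By \eqref{G}, conjugation by $G_1^{-1}$ multiplies the leading power of $z$ in $R^E_{\alpha_i}$ by $z^{-\ep\alpha_i(\mu^\ep)}$. The resulting power occurs in no other term of \eqref{EF}. Hence $(K^\ep)^{-1}aK^\ep=0$ for a nonzero $a\in\End V$, and so $1=0$ in $\CA$.
\end{proof}

Let $G_\nu^\ep$ and $K_\nu^\ep$ be the blocks on $V_\nu$. In the rational case let $X_\nu$ be the subleading coefficient of $G_\nu^+$.

\begin{Lem}\label{weights}
Let $y$ be a coefficient of an entry in the $\beta$-component of $F^{\ep'}$, $G^{\ep'}$ or $E^{\ep'}$. Then $[X_\nu,y]=(\nu,\beta)y$ in the rational case, and $K_\nu^\ep\,y=q^{\ep(\nu,\beta)}y\,K_\nu^\ep$ in the trigonometric case.
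\end{Lem}

\begin{proof}
Take the $(\nu,\nu)$-block of \eqref{exG} in the first copy. In the trigonometric case, its leading coefficient in $z$ gives
\[
K_\nu^\ep\,T_2\,(K_\nu^\ep)^{-1}=q^{\ep(\nu,\wt_2)}\,T_2\,q^{-\ep(\nu,\wt_2)}.
\]
In the rational case, its subleading coefficient gives $[X_\nu,T_2]=[(\nu,\wt_2),T_2]$. By uniqueness of the Gauss decomposition (over the dual numbers in the rational case), the same identities hold for each of $F_2,G_2,E_2$.
\end{proof}

\subsubsection{The triangular factors}

\begin{Prop}\label{unip}
There are surjective homomorphisms $U^<\to\CA^<$ and $U^>\to\CA^>$ sending $\sE^\ep\mapsto E^\ep$ and $\sF^\ep\mapsto F^\ep$.
\end{Prop}

\begin{proof}
Let $\CF$ be the free algebra whose generators, called letters, are the coefficients of the entries of generic matrices $\mathbf E^\ep(z)$ of the form \eqref{FE}. A letter from the $\beta$-component is given weight $\beta$. The map $\CF\to U^<$, $\mathbf E^\ep\mapsto\sE^\ep$, is onto by \eqref{simple}, and its kernel $J$ is graded by weight. Write $y\mapsto\hat y$ for the map $\CF\to\CA$, $\mathbf E^\ep\mapsto E^\ep$. We must show that $\hat J=0$.

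Define a homomorphism $\rho\colon\CF\to\End V\otimes\CF\otimes\CO_w$ by sending each letter of $\mathbf E^\ep$ to the corresponding coefficient of the upper Gauss factor of $\mathbf E^\ep_1R^\ep$. It has three properties.

\smallskip
(i) \emph{We have $\rho(J)\subset\End V\otimes J\otimes\CO_w$.} Indeed, the homomorphism $(\id\otimes\pi_w)\Delta$ sends $L_1^\ep$ to $L_1^\ep R^\ep$. So it sends $\sE^\ep$ to the upper factor of $L_1^\ep R^\ep$, which is also the upper factor of $\sE_1^\ep R^\ep$. Thus $\rho$ descends to $U^<$.

\smallskip
(ii) \emph{For $y\in\CF$ there is a lower operator $P$ with diagonal part $\hat y$ such that $PT_2=T_2\widehat{\rho(y)}$ for every $\ep'$.} For letters this is \eqref{exE} together with \eqref{height}. The property passes to sums and products.

\smallskip
(iii) \emph{There is a grading on $\CF$, with letters of positive degree, such that}
\begin{equation}\label{top}
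\rho(y)=q^{(\beta^+-\beta^-,\wt)}\,y+\text{\emph{terms of lower degree}}
\end{equation}
\emph{for every word $y$.} Here $\beta^\pm$ is the total weight of the letters of $y$ taken from $\mathbf E^\pm$. In the rational case the power of $q$ is omitted.

To see this, fix an integer $N$ larger than all height differences in $V$. Give the degree $Ns-\ep b$ to the product of $z^{-\ep s}$ with an operator that changes height by $b$ in the first copy of $V$. Give each letter the degree of the position it occupies in $\mathbf E^\ep$. These degrees are positive, and so are the degrees of all terms of $R^\ep-D$. Hence a position of degree $d$ in the upper factor of $\mathbf E_1^\ep R^\ep$ contains only words of degree at most $d$. The words of degree exactly $d$ are found by replacing $R^\ep$ with $D$. The upper factor then becomes $D^{-1}\mathbf E_1^\ep D$. This gives \eqref{top} for letters, and hence for words.

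\smallskip
Suppose that $\hat J\neq0$. Choose $y\in J$ of least degree $d$ with $\hat y\neq0$, homogeneous of some weight $\beta$. Then $\beta\neq0$, since $J$ contains no nonzero constant. All elements of $J$ of degree less than $d$ vanish in $\CA$.

In the rational case, (i) and (iii) give $\widehat{\rho(y)}=\hat y$. By (ii) and \eqref{diag}, $\hat y$ commutes with $G^+(w)$. Lemma~\ref{weights} now gives $(\nu,\beta)=0$ for all weights $\nu$ of $V$. These weights span, so $\beta=0$, a contradiction.

In the trigonometric case, the diagonal entries of $\rho$ preserve $J$ and act on top-degree parts through the scalars $q^{(\beta^+-\beta^-,\nu)}$. Since $q$ is not a root of unity, these scalars separate the decompositions $\beta=\beta^++\beta^-$. So we may assume that the top-degree part of $y$ involves only one such decomposition. Then (i) and (iii) give $\widehat{\rho(y)}=q^{(\beta^+-\beta^-,\wt)}\hat y$. By (ii) and \eqref{diag},
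\begin{equation}\label{two}
\hat y\,G_\nu^{\ep'}(w)=q^{(\beta^+-\beta^-,\nu)}\,G_\nu^{\ep'}(w)\,\hat y\qquad\text{for both signs }\ep'.
\end{equation}
On the other hand, $K_\nu^{\ep'}\hat y=q^{\ep'(\beta,\nu)}\hat yK_\nu^{\ep'}$ by Lemma~\ref{weights}. Compare this with the leading coefficient of \eqref{two}. For $\ep'=+$ we get $q^{2(\beta^+,\nu)}=1$, and for $\ep'=-$ we get $q^{2(\beta^-,\nu)}=1$, for all weights $\nu$ of $V$. Hence $\beta=0$, again a contradiction.

For the matrices $F^\ep$, define $\rho$ by the lower factor of $R^\ep\mathbf F_1^\ep$. Property (i) follows from $(\pi_w\otimes\id)\Delta(L_1^\ep)=R^\ep L_1^\ep$. By \eqref{exF}, property (ii) becomes $\widehat{\rho(y)}T_2=T_2Q$, where $Q$ is upper with diagonal part $\hat y$. The top-degree part in (iii) is $D\mathbf F_1^\ep D^{-1}$, which changes the sign of the exponent in \eqref{top}. We again arrive at \eqref{two}, or at its rational analogue, and conclude as before.
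\end{proof}

From now on $x_{i,r}^\pm$ also denote the images of these elements in $\CA$. Thus \eqref{simple} holds for $F^\ep$ and $E^\ep$.

\subsubsection{The diagonal factor}

\begin{Lem}\label{psi}
There are series $\psi_i^\ep(t)\in\CA^0((t^{-\ep}))$ such that $G^\ep$ satisfies \eqref{Phi-eq} with $\varphi=\psi^\ep$.
\end{Lem}

\begin{proof}
Fix $i$ and write $G=G^\ep(w)$, $x[\eta]=\pi(x_i^-[\eta])$ and $x_r=x[t^r]$. Use \eqref{EF} with $j=i$, first sign $+$ and second sign $\ep$. By \eqref{simple}, the commutator and the term $G_1^{-1}R^E_{\alpha_i}G_1$ involve only the operators $a^-_{i,m}(w)$ in the second copy of $V$. Extracting $a^+_{i,-r-\kappa}(z)$, we see that $Ga^-_{i,r}(w)G^{-1}$ is a series in the $a^-_{i,m}(w)$ with coefficients in $\CA$, for every $r\in N_E^+$. In other words, there is a linear map $C\colon t^{1-\kappa}\BC[t]\to\CA((t^{-\ep}))$ such that
\begin{equation}\label{C}
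G\,x[\eta(w*t)]\,G^{-1}=x[(C\eta)(w*t)].
\end{equation}
We shall prove that $C$ is multiplication by a series.

By \eqref{psix}, the set of $\eta\in\CO$ with $x[\eta]=0$ is an ideal. It is proper, and it is nonzero because $\dim V<\infty$. Let $f=\sum_{j=0}^nf_jt^j$ be a generator, with $n\geq1$ and $f_n\neq0$, and with $f_0\neq0$ in the trigonometric case.

\smallskip
\emph{Rational case.} Like any linear map on $\BC[t]$, the map $C$ can be written as $\sum_{j\geq0}c_j(t)\partial_t^j$. Extend \eqref{C} linearly over $\BC[w]$ and apply it to $\eta(t-w)$. This gives
\[
G\,x[\eta]\,G^{-1}=\sum_jx\bigl[c_j(w+t)\,\eta^{(j)}(t)\bigr].
\]
The left side has degree at most $-\alpha_i(\mu^+)$ in $w$. Taking $\eta=t^j$ and using induction on $j$, we get the same bound for the degrees of all $c_j$.

Suppose that some $c_j$ with $j\geq1$ is nonzero. Let $d$ be the largest degree of such a $c_j$, let $\gamma_j$ be the coefficient of $t^d$ in $c_j$, and let $s\geq1$ be minimal with $\gamma_s\neq0$. Take $\eta=ft^{s-1}$. Then the left side and the term $j=0$ vanish, so the coefficient of $w^d$ gives $x[\sum_{j\geq s}\gamma_j\eta^{(j)}]=0$. The polynomial in brackets has degree exactly $n-1$. This contradicts the linear independence of $x_0,\dots,x_{n-1}$. Hence $C=c_0(t)$.

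\smallskip
\emph{Trigonometric case.} Now \eqref{C} reads
\[
Gx_rG^{-1}=\sum_dc_d(r)\,w^d\,x_{r+d}\qquad(r\geq1),
\]
with $c_d(r)\in\CA$. We show that each function $c_d$ is both periodic and polynomial.

Conjugating $\sum_jf_jx_{r+j}=0$ by $G$ shows that $\sum_jf_jc_d(r+j)t^j$ is a multiple of $f$. Comparing the extreme coefficients gives $c_d(r+n)=c_d(r)$.

Next take \eqref{GG} with both signs equal to $\ep$. Write $R^G=D(1+(w/z)^\ep\,\Omega+\cdots)$ with $\Omega\in\sH\otimes\sH$. Up to the powers of $z$ in \eqref{G}, write $G^\ep(z)=K^\ep(1+Xz^{-\ep}+\cdots)$. The operator $D$ commutes with $G_1$ and $G_2$. The matrix $K^\ep_1$ commutes with $R^G$ by definition, and with $G_2$ by Lemma~\ref{weights}. So the subleading coefficient of \eqref{GG} is
\[
w^\ep[\Omega,G_2]=-[X_1,G_2].
\]
By Theorem~\ref{known}(b), $[\Omega,x_0\otimes1]=x_{-\ep}\otimes h$, where $h$ is the coefficient of $z^{-\ep}$ in $\pi((k_i^\ep)^{-1}\psi_i^\ep(z))$. Hence some linear functional on the first copy sends $\Omega$ to $h$. By \eqref{psix}, we may rescale $h$ so that $[h,x_r]=x_{r+\ep}$. We obtain
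\[
w^\ep[h,G]=[y,G]\qquad\text{for some }y\in\CA.
\]
Put $\theta=\operatorname{ad}h$, and let $G^{(0)}=K^\ep,G^{(1)},\dots$ be the successive coefficients in \eqref{G}. Then $\theta G^{(0)}=0$ and $\theta G^{(s+1)}=[y,G^{(s)}]$. Since $\theta$ commutes with $\operatorname{ad}y$, a power of $\theta$ kills each coefficient of $G$, and hence each coefficient of $G^{-1}$.

For a sequence of operators $Y_r$, put $(\nabla Y)_r=\theta Y_r-Y_{r+\ep}$. If $Y_r=Ax_rB$, then $(\nabla Y)_r=\theta(A)x_rB+Ax_r\theta(B)$. So a power of $\nabla$ kills the sequence $c_d(r)x_{r+d}$. But $\nabla$ sends $c(r)x_{r+d}$ to $(c(r)-c(r+\ep))x_{r+d+\ep}$. Thus $c_d$ is a polynomial in $r$. Being periodic, it is constant.

So $C$ is multiplication by $\sum c_dt^d$. This proves \eqref{Phi-eq} for $\eta\in t\BC[t]$. It follows for all $\eta$, because $\CO=t\BC[t]+f\CO$.

\smallskip
In both cases, the coefficients of the series are extracted from $Gx_0G^{-1}$, so they lie in $\CA^0$.
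\end{proof}

\begin{Prop}\label{cartan}
There is a surjective homomorphism $U^0_{-\mu}(V)\to\CA^0$ sending $g^\ep\Phi_{\psi^\ep}\mapsto G^\ep$.
\end{Prop}

\begin{proof}
By Lemmas~\ref{psi} and~\ref{Phi}(a), each $G^\ep$ commutes with $\sH$. As $R^G$ has coefficients in $\sH\otimes\sH$, relation \eqref{GG} becomes $G_1G_2=G_2G_1$. So $\CA^0$ is commutative. By Lemma~\ref{Phi}, $G^\ep=g^\ep\Phi_{\psi^\ep}$, where $g^\ep$ is the entry of $G^\ep$ on $v_+$.

Comparing leading terms in \eqref{Phi-eq} gives $\psi_i^\ep(z)=z^{m}(k_i^\ep+O(z^{-\ep}))$ with $m=-\ep\alpha_i(\mu^\ep)$. In the rational case $k_i^+=1$. In the trigonometric case
\[
\pi(x^-_{i,0})=k_i^\ep\,(K^\ep)^{-1}\pi(x^-_{i,m})K^\ep ,
\]
and a nonzero entry on the left shows that $k_i^\ep$ is invertible. This defines the homomorphism. On $V_{\lambda-\beta}$, the matrix $K^\ep$ is $g_0^\ep\prod(k_i^\ep)^{\beta_i}$ times an invertible complex matrix. So the image also contains the entries of $(K^\ep)^{-1}$.
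\end{proof}

\subsubsection{Conclusion of the proof}
Let $y\in\CA^<$. Property (ii) above and the diagonal part of \eqref{PQ} give $yG_2=G_2(E_2QE_2^{-1})_0$, where $Q$ has entries in $\CA^<\otimes\CO_w$. Lemma~\ref{weights} allows us to move $(K^\ep)^{-1}$ as well. Hence $\CA^<\CA^0\subset\CA^0\CA^<$. In the same way, \eqref{exF} gives $\CA^0\CA^>\subset\CA^>\CA^0$.

By \eqref{EF} and \eqref{simple}, all commutators $[x^-_{i,r},x^+_{j,s}]$ lie in $\CA^0$. By Proposition~\ref{unip}, the elements $x^+_{i,r}$ and $x^-_{i,r}$ generate $\CA^>$ and $\CA^<$. So $\CA^>\CA^0\CA^<$ is stable under left multiplication by all generators of $\CA$, and therefore equals $\CA$.

Propositions~\ref{unip} and~\ref{cartan} now give a linear surjection
\[
U^>\otimes U^0_{-\mu}(V)\otimes U^<\longrightarrow\CA .
\]
For dominant $\mu$, its composite with $\Theta$ is the multiplication map \eqref{tri}, which is bijective. Hence $\Theta$ is an isomorphism. This proves Theorem~\ref{main}(a). \qed

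\subsection{Regularity of the Lax matrices}\label{s-reg}
Let $\mu$ be dominant. By Theorem~\ref{main}, every homomorphism $\Psi\colon U_{-\mu}(V)\to B$ gives Lax matrices $\Psi(T^\ep(z))$ over $B$. Their regularity is controlled by the corner entry.

\begin{Thm}\label{regular}
Let $n\geq0$.

(a) In the rational case, if $z^n\Psi(g^+(z))$ is a polynomial, then so is $z^n\Psi(T^+(z))$.

(b) In the trigonometric case, if $z^n\Psi(g^+(z))=\Psi(g^-(z))$, then $z^n\Psi(T^+(z))=\Psi(T^-(z))$, and this matrix is a polynomial in $z$.
\end{Thm}

\begin{proof}
In (a), let $Z$ be the class of $w^n\Psi(T^+(w))$ modulo polynomials. In (b), let $Z=w^n\Psi(T^+(w))-\Psi(T^-(w))$. The corner entry of $Z$ vanishes, and we must show that $Z=0$. The coefficients $P,Q$ of \eqref{exF} and \eqref{exE} have entries in $\CA\otimes\CO_w$ and do not depend on $\ep'$. So $PZ=ZQ$, where we omit $\Psi$. Call the height of $\lambda-\nu$ the \emph{depth} of $V_\nu$.

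Extract coefficients from the $\alpha_i$-component of \eqref{exE} with $\ep=+$. For each $r\in N_E^+$, this gives such a pair with $P$ lower and $Q-a^-_{i,r}(w)$ upper. The top row $Z_+$ of $Z$ therefore satisfies $Z_+Q\in B\cdot Z_+$. Suppose that $Z_+$ kills all vectors of depth at most $d$, and let $u$ have depth $d$. Then $Z_+a^-_{i,r}(w)u=0$. By induction on $r$, we get $Z_+\pi(x^-_{i,r})u=0$. These vectors span the subspace of depth $d+1$. Hence $Z_+=0$.

Similarly, \eqref{exF} gives pairs with $P-a^+_{i,r}(w)$ lower, for all $r\geq0$. Suppose that $u^*Z=0$ for all covectors $u^*$ of depth at most $d$. Then $u^*PZ=0$, and so $u^*\pi(x^+_{i,r})Z=0$. Since $V$ is irreducible, such covectors span those of depth $d+1$. Hence $Z=0$.
\end{proof}

For $V=\BC^n$ and the homomorphisms $\Psi_D$ of \cite{fpt}, the normalized corner entry is visibly a polynomial. Theorem~\ref{regular} thus recovers the regularity theorems of \cite[\S\S2.4.1, 3.4.1]{fpt}.

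\section{Coproduct homomorphisms for shifted quantum affine algebras}\label{s-cop}

In this section we work in the trigonometric case, the rational one being known \cite{fkp}. Superscripts $(1)$ and $(2)$ refer to the two factors of a tensor product of algebras.

\subsection{Antidominant shifts}

\begin{Prop}\label{anti}
For dominant $\mu_1,\mu_2$, the assignment $T^\ep(z)\mapsto T^\ep(z)\otimes T^\ep(z)$ defines a homomorphism
\[
\Delta\colon U_{-\mu_1-\mu_2}(V)\longrightarrow U_{-\mu_1}(V)\otimes U_{-\mu_2}(V).
\]
There are series $X_i^\ep,Y_i^\ep,Z_i^\ep\in(U^<\otimes U^>)[[t^{-\ep}]]$, independent of $\mu_1$ and $\mu_2$, such that $Z_i^\ep$ has constant term $1$ and
\begin{equation}\label{formulas}
\begin{aligned}
\Delta(x_i^+[\eta])&=x_i^+[\eta]\otimes1+\sum\nolimits_\ep\bigl\langle\eta\,(\psi_i^\ep\otimes1)\,X_i^\ep\bigr\rangle,\\
\Delta(x_i^-[\eta])&=1\otimes x_i^-[\eta]+\sum\nolimits_\ep\bigl\langle\eta\,Y_i^\ep\,(1\otimes\psi_i^\ep)\bigr\rangle,\\
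\Delta(\psi_i^\ep)&=(\psi_i^\ep\otimes1)\,Z_i^\ep\,(1\otimes\psi_i^\ep).
\end{aligned}
\end{equation}
\end{Prop}

\begin{proof}
We omit $\ep$ from the notation. Take the Gauss decomposition $\sE^{(1)}\sF^{(2)}=F'G'E'$ with respect to height. Its factors have entries in $(U^<\otimes U^>)[[z^{-\ep}]]$ and do not depend on the shifts. The constant term of $G'$ is $1$. So is that of $E'$ for $\ep=+$, and that of $F'$ for $\ep=-$. The Gauss factors of $T\otimes T$ are
\begin{equation}\label{factors}
\sF^{(1)}G^{(1)}F'(G^{(1)})^{-1},\qquad G^{(1)}G'G^{(2)},\qquad(G^{(2)})^{-1}E'G^{(2)}\sE^{(2)}.
\end{equation}
The same expressions with $\sG$ in place of $G$ equal $\Delta(\sF),\Delta(\sG),\Delta(\sE)$, by Theorem~\ref{known}(c). It follows that $F'$ and $E'$ have components only in $-Q_+$ and $Q_+$ respectively, and that the matrix part of $G'$ lies in $\sH$.

The conjugations in \eqref{factors} shift the powers of $z$ in $F'_{-\beta}$ and $E'_\beta$ by $z^{-\ep\beta(\mu_1^\ep)}$ and $z^{-\ep\beta(\mu_2^\ep)}$. Since the shifts are dominant, the factors \eqref{factors} have the form \eqref{FE}, \eqref{G} for $\mu_1+\mu_2$. The matrix $T\otimes T$ also satisfies \eqref{RTT}. So Theorem~\ref{main} provides $\Delta$.

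To obtain \eqref{formulas}, let $M\subset\End V$ be the $\sH$-bimodule generated by $\pi(x^-_{i,0})$. It contains all $\pi(x_i^-[\eta])$. By the above comparison with $\Delta(\sF)$, it also contains the matrix part of $F'_{-\alpha_i}$. As $\sH$ is commutative, $M$ has a one-dimensional quotient $\phi\colon M\to\BC$. Thus
\[
\phi(h'mh)=\chi'(h')\,\phi(m)\,\chi(h)
\]
for two characters $\chi,\chi'$ of $\sH$. By \eqref{psix}, we may normalize $\phi$ so that $\phi(\pi(x_i^-[\eta]))=\eta(a)$ for some $a\in\BC^\times$.

A character of $\sH$ gives a character of some $S_\beta$, that is, a multiset of colored nonzero numbers. By \eqref{psix}, the multiset of $\chi'$ is that of $\chi$ with the number $a$ of color $i$ added. By Lemma~\ref{Phi}(b), the series $\gamma=\chi(G(z))$ is a product of $g(z)$ and series $\psi_j(za_l)$, and $\chi'(G(z))=\psi_i(za)\gamma$. By \eqref{psix} and \eqref{gx}, conjugation by $\gamma$ or by $\psi_i(za)$ preserves $U^<[[z^{-\ep}]]$ and $U^>[[z^{-\ep}]]$, and does not depend on the shift.

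Apply $\phi$ to the $(-\alpha_i)$-component of the first factor in \eqref{factors}. By \eqref{simple}, up to a nonzero constant on the right,
\[
\sum_{r\in N_F^\ep}(za)^{-r}\bigl(\Delta(x^+_{i,r})-x^+_{i,r}\otimes1\bigr)
=\psi_i(za)^{(1)}\cdot\gamma^{(1)}\phi(F'_{-\alpha_i})(\gamma^{(1)})^{-1}.
\]
This defines $X_i^\ep(za)$, and summing over $\ep$ gives the first formula. The second follows in the same way from the third factor in \eqref{factors}, using the bimodule generated by $\pi(x^+_{i,0})$. There it is the right-hand character that has the additional number.

Finally, apply $\chi'$ and $\chi$ to the middle factor and divide:
\[
\Delta(\psi_i(za))=\psi_i(za)^{(1)}\,\gamma^{(1)}\chi'(G')\,\psi_i(za)^{(2)}\,\chi(G')^{-1}(\gamma^{(1)})^{-1}.
\]
Moving $\psi_i(za)^{(2)}$ to the right gives the third formula.
\end{proof}

\subsection{Arbitrary shifts}
The formulas \eqref{formulas} do not involve $g^\ep$, and each coefficient in them is a finite sum. They make sense for all shifts.

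\begin{Thm}\label{coproduct}
Let $\fg$ be any simple Lie algebra and let $\mu_1,\mu_2$ be arbitrary pairs of coweights. Then \eqref{formulas} defines an algebra homomorphism
\[
\Delta_{\mu_1,\mu_2}\colon U_{\mu_1+\mu_2}\longrightarrow U_{\mu_1}\otimes U_{\mu_2}.
\]
These homomorphisms have the following properties.

(a) $\Delta_{0,0}$ induces the Drinfeld--Jimbo coproduct of $U_q(L\fg)$.

(b) They commute with shift homomorphisms: $\Delta\circ\iota_p^+\iota_{p'}^-=(\iota_p^+\otimes\iota_{p'}^-)\circ\Delta$.

(c) The two resulting maps $U_{\mu_1+\mu_2+\mu_3}\to U_{\mu_1}\otimes U_{\mu_2}\otimes U_{\mu_3}$ coincide whenever $-\mu_2$ is dominant.
\end{Thm}

\begin{proof}
We first note that the maps \eqref{shift} are injective. Indeed, $\iota_p^+$ is bijective on the last two factors of \eqref{tri}. Grade $U^>$ by $\deg x^+_{i,r}=r$. On each weight space of $U^>$, the top-degree part of $\iota_p^+$ is the substitution by the leading monomials of the $p_i$, which is bijective. So $\iota_p^+$ is injective, and likewise $\iota_p^-$.

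For a generator $y$ of $U_{\mu_1+\mu_2}$, let $\delta(y)\in U_{\mu_1}\otimes U_{\mu_2}$ be the element prescribed by \eqref{formulas}. The map $\iota_p^+\otimes\iota_{p'}^-$ is the identity on $U^<\otimes U^>$, so it fixes $X_i^\ep,Y_i^\ep,Z_i^\ep$. It multiplies $\psi_i^\ep\otimes1$ by $p_i$ and $1\otimes\psi_i^\ep$ by $p_i'$. Inspection of \eqref{formulas} therefore gives
\[
(\iota_p^+\otimes\iota_{p'}^-)\,\delta(y)=\delta(\iota_p^+\iota_{p'}^-y).
\]
Choose $p,p'$ so that both target shifts are antidominant. By Proposition~\ref{anti}, the right side then extends to a homomorphism in $y$. Since $\iota_p^+\otimes\iota_{p'}^-$ is injective, the elements $\delta(y)$ satisfy the defining relations of $U_{\mu_1+\mu_2}$. This proves existence, and the same identity proves (b).

Part (a) holds because the natural map $U_0(V)\to\sU$, $g^\ep\mapsto\sg^\ep$, sends $T^\ep$ to $L^\ep$.

If all three shifts are antidominant, both maps in (c) are induced by $T\mapsto T\otimes T\otimes T$. The general case of (c) reduces to this one by (b), after composing with a suitable injection $\iota_p^+\otimes\id\otimes\iota_{p'}^-$.
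\end{proof}

\end{document}
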